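\documentclass[a4paper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{On fractional moments of characteristic polynomials of complex
random matrices with prescribed singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed matrix $A$ and a Haar unitary matrix $U$, Fyodorov and
Khoruzhenko expressed the integer moments of $|\det(zI-AU)|^2$ through the
characteristic polynomial of $AA^*$. Their formula is extended here to
complex exponents, for every $A$ and every $z\neq0$, including $z$ inside
the spectrum, where it holds in the full half-plane of convergence. The
answer is a Fredholm determinant. As an application, the moments at the edge
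of the spectrum are shown to have a universal limit governed by the fourth
Painlev\'e equation.
\end{abstract}

\section{Introduction}

The moments $\langle|\det(zI-W)|^{2s}\rangle$ of a random matrix $W$, taken
as a function of a continuous exponent $s$, generate the statistics of the
logarithmic potential of its eigenvalues. For non-Hermitian $W$ they have
been studied, mostly in the limit of large dimension, for Ginibre matrices
\cite{WW,DS}, truncations of unitary matrices \cite{DS,DMMS}, normal
matrices \cite{BDHK} and matrices with independent entries \cite{CL}.

This paper deals with the matrices $W=AU$, where $A$ is an arbitrary
$n\times n$ matrix and $U$ is distributed according to the normalized Haar
measure $dU$ on $U(n)$. For large $n$ their eigenvalues fill a single ring
\cite{GKZ}. Fyodorov and Khoruzhenko \cite[Theorem 1]{FK1} proved that for
positive integer $m$
\begin{equation}\label{fk}
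\int_{U(n)}|\det(zI-AU)|^{2m}dU=\frac1{Z}\int_{(0,\infty)^m}
\prod_{i<j}(t_i-t_j)^2\prod_{j=1}^m
\frac{\det(|z|^2I+t_jAA^*)}{(1+t_j)^{n+2m}}\,dt_j ,
\end{equation}
where the constant $Z$ is fixed by the case $A=0$. They also treated
negative integers $m\ge-n/2$ for $z$ outside the annulus
\begin{equation}\label{ann}
\lambda_{\min}(AA^*)\le|z|^2\le\lambda_{\max}(AA^*),
\end{equation}
and they singled out fractional moments as a challenge.

For integer exponents, their formulas have since been extended to more
negative powers and to unequal powers of the determinant and its conjugate
\cite{FK2}, and to several spectral parameters and other groups
\cite{FR,SSD,SS}. For other exponents, the character expansion gives a
hypergeometric series of matrix argument \cite{O}, which is a ratio of
$n\times n$ determinants \cite{O,AAW}. However, this expansion diverges in
the interior of (\ref{ann}), which is where the eigenvalues are. There one
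knows the mean density \cite{WF} and the joint density \cite{KK} of the
eigenvalues. When $A$ is a projection, the fractional moments are known in
terms of the sixth Painlev\'e equation \cite{DS}. We know of no earlier
evaluation of them for general $A$.

The difficulty is not removed by continuing the series analytically in $z$.
Let $n=1$, $z=1$ and $x=|A|^2$, and write $F$ for the Gauss function
${}_2F_1$. The moment equals $F(-s,-s;1;x)$ for $x<1$ and $x^sF(-s,-s;1;1/x)$
for $x>1$. For non-integer $s$, the continuation of the first function has a
logarithm at infinity, while the second function has none.

Our main result, Theorem \ref{thm1}, extends (\ref{fk}) to complex exponents
for all $A$ and all $z\ne0$. It keeps the two features which make (\ref{fk})
useful. The matrix $A$ enters only through the characteristic polynomial of
$AA^*$, and the dimension $n$ is merely a parameter. Theorem \ref{thm2} is a
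companion formula of size $n$, which also describes the phase of the
determinant. In Theorem \ref{thm3} we let $n\to\infty$ at the edge of the
ring.

\section{Statement of main results and discussion}

Let $A$ and $C$ be complex $n\times n$ matrices, with $C$ invertible. Put
$\sigma=\re s$ and
\begin{equation}\label{M}
M(s)=\int_{U(n)}|\det(AU+C)|^{2s}dU,\qquad
\psi(v)=\det\big(vCC^*+(1-v)AA^*\big).
\end{equation}
The spectral determinant corresponds to $C=-zI$. Let $x_1,\dots,x_n$ be the
squared singular values of $C^{-1}A$. Then
$\psi(v)=|\det C|^2\prod_j(v+(1-v)x_j)$. The degree of $\psi$ is the number
of $x_j$ different from $1$, and its zeros $u_j=x_j/(x_j-1)$ are real and lie
outside $(0,1]$. Fix $0<a<1<b$ such that $\psi$ has no zeros in $[a,b]$, and
fix any integer $c$ with $0\le c\le\deg\psi$.

Writing $x=u/(u-1)$ and using principal branches, define
\begin{equation}\label{f}
f(u)=\begin{cases}
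\dbinom{s+c}{c}F(-s,-s;c+1;x)&\text{if }\re u<1,\\[2ex]
x^sF(-s,-s-c;1;1/x)&\text{if }\re u>1.
\end{cases}
\end{equation}
Let $\theta=u(1-u)\,d/du=x\,d/dx$ and, for $0<v<1$,
\begin{equation}\label{H}
H(u,v)=(1-v)^{2s}\,\frac{f(u)\,\theta f(v)-\theta f(u)\,f(v)}{u-v}.
\end{equation}
These functions depend only on $s$ and $c$. The matrices enter through the
kernel
\begin{equation}\label{K}
\begin{split}
K(v,v')={}&\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}
\left[\frac{u^c\psi(v)}{\psi(u)}-v^c\right]\frac{H(u,v')}{v-u}\,du\\
&-\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}
\frac{u^c\psi(v)}{\psi(u)}\,\frac{H(u,v')}{v-u}\,du
\end{split}
\end{equation}
on the interval $(0,1)$. Fredholm determinants are understood as series,
\[
\det(I-K)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int
\det\big(K(v_i,v_j)\big)_{i,j=1}^l\,dv_1\dots dv_l .
\]

\begin{Thm}\label{thm1}
Suppose that $\sigma>-1$ if $c\ge1$, and that $\sigma>-1/2$ if $c=0$. Then
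the integral $M(s)$ converges absolutely and
\begin{equation}\label{main}
M(s)=|\det C|^{2s}\,\gamma_{c,n}(s)\,\det(I-K),\qquad
\gamma_{c,n}(s)=\prod_{j=c}^{n-1}\frac{j!\,\Gamma(j+1+2s)}{\Gamma(j+1+s)^2}.
\end{equation}
\end{Thm}

\emph{Remark.} The range of $s$ cannot be enlarged. If $C^{-1}A$ is unitary,
then $c=0$ and $K=0$, and (\ref{main}) is the Keating--Snaith formula
\cite{KS}, which has a pole at $s=-1/2$. In every other case one may take
$c\ge1$. If the $x_j$ are distinct and $\min x_j<1<\max x_j$, then the
integral diverges at $s=-1$. This follows from \cite[Theorem 2]{FK1}, where
the coefficient of the logarithmic divergence is the value at $1$ of the
B-spline with knots $x_j$, and so is positive.

\emph{Remark.} If $C$ is singular, then $M(s)$ is obtained for $\sigma>0$ as
a limit of (\ref{main}). The theorem in \cite{FK1} also allows a second pair
of matrices $B,D$. Fractional powers then make sense if $AA^*<CC^*$ and
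$BB^*<DD^*$. In this case take $\psi(v)=\det(vCD^*+(1-v)AB^*)$ and $a=1/2$,
and omit the second integral in (\ref{K}). Then $\gamma_{c,n}\det(I-K)$ is
the average of $\det(I+C^{-1}AU)^s\det(I+(D^{-1}BU)^*)^s$. Indeed, both are
holomorphic functions of the eigenvalues of $C^{-1}A(D^{-1}B)^*$ in the unit
polydisc, and they agree on $(0,1)^n$ by Theorem \ref{thm1}.

\medskip

Our second formula reduces the group integral to averages over circles. We
write $\langle\,\cdot\,\rangle_x$ for the uniform average over $|w|^2=x$.

\begin{Thm}\label{thm2}
Let the $x_j$ be positive, distinct and different from $1$, and let $k\ge0$
be an integer. Then for $\sigma>-1$
\begin{equation}\label{torus}
\int_{U(n)}\det(I+C^{-1}AU)^k\,|\det(I+C^{-1}AU)|^{2s}dU
=\frac{\det\big(G_{n-i}(x_j)\big)_{i,j=1}^n}
{\det\big(x_j^{n-i}\big)_{i,j=1}^n},
\end{equation}
where
\[
G_l(x)=\binom{s+k+n-1}{l}^{-1}
\big\langle|1+w|^{2s}(1+w)^{k+n-1}\,\bar w^{\,l}\big\rangle_x .
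\]
If all the $x_j$ lie on one side of $1$, then (\ref{torus}) holds for all
complex $s$, the singularities on the right being removable.
\end{Thm}

When all $x_j<1$ this is a form of the formula in \cite{AAW}. The new case is
the annulus (\ref{ann}). Since $k$ is arbitrary, (\ref{torus}) determines the
distribution of the complex number $\det(AU+C)$. It also continues $M(s)$ to
the whole plane, with poles only at $s=-1,\dots,-(n-1)$ and of order at most
$m$ at $s=-m$.

We now turn to large $n$. The confluent forms of (\ref{f}) and (\ref{H}) are
\begin{equation}\label{g}
g(\zeta)=\begin{cases}
\displaystyle\frac1{2\pi i}\int_{-\infty}^{(0+)}
e^{\lambda}(1-\lambda/\zeta)^s\lambda^{-s-1}d\lambda
&\text{if }\re\zeta>0,\\[2ex]
(-\zeta)^{-s}\,{}_1F_1(-s;1;\zeta)&\text{if }\re\zeta<0,
\end{cases}
\end{equation}
where the Hankel loop leaves $\zeta$ outside, and
\[
h(\zeta,\tau)=\tau^{2s}\,
\frac{g(\zeta)\,\tau g'(\tau)-\zeta g'(\zeta)\,g(\tau)}{\zeta-\tau}.
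\]
For $\Psi(\zeta)=e^{\alpha\zeta-\beta\zeta^2/2}$ with $\beta>0$, define a
kernel on $(0,\infty)$ by
\begin{equation}\label{k}
\begin{split}
k_{\alpha,\beta}(\tau,\tau')={}&\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}
\left[\frac{e^{-\zeta}\Psi(\tau)}{\Psi(\zeta)}-e^{-\tau}\right]
\frac{h(\zeta,\tau')}{\zeta-\tau}\,d\zeta\\
&-\frac1{2\pi i}\int_{-1-i\infty}^{-1+i\infty}
\frac{e^{-\zeta}\Psi(\tau)}{\Psi(\zeta)}\,
\frac{h(\zeta,\tau')}{\zeta-\tau}\,d\zeta ,
\end{split}
\end{equation}
and put $E_s(y)=\det(I-k_{y,1})$.

\begin{Thm}\label{thm3}
(i) Let $A$ and $C$ depend on $n$ in such a way that the $x_j$ stay bounded
and
\[
N:=\Big(\sum_{j}(x_j-1)^2\Big)^{1/2}\to\infty,\qquad
\frac1N\sum_{j}(x_j-1)\to y\in\mathbb R .
\]
Then, locally uniformly in the half-plane $\sigma>-1$,
\begin{equation}\label{edge}
M(s)=|\det C|^{2s}\,(n/N)^{s^2}\,\big(E_s(y)+o(1)\big).
\end{equation}

(ii) For $\sigma>-1$ the function $E_s(y)$ is entire in $y$, and
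$E_s(y)\sim|y|^{-s^2}$ as $y\to-\infty$. The function
$r(y)=E_s'(y)/E_s(y)-sy$ solves the sigma form of the fourth Painlev\'e
equation,
\begin{equation}\label{p4}
(r'')^2+4(r')^2(r'+s)-(yr'-r)^2=0 .
\end{equation}
If $s$ and $y$ are real then $E_s(y)>0$.
\end{Thm}

Suppose that $C=-zI$, that $A$ is bounded in norm, and that its singular
values have a non-degenerate limiting distribution. Then $N$ is of order
$\sqrt n$, and (\ref{edge}) describes the window
$|z|^2=n^{-1}\tr AA^*+O(n^{-1/2})$ around the outer edge of the ring. If
$A^{-1}$ is bounded, the inner edge is obtained by exchanging $A$ and $C$.
Dea\~no and Simm \cite{DS} proved an edge formula involving (\ref{p4}) for
integer moments of Ginibre matrices, and predicted that it persists for
non-integer moments; see also \cite{BEG}. Theorem \ref{thm3} establishes this
behaviour for general prescribed singular values.

Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}. We
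rewrite the integer moments in a form which grows at most polynomially when
$s$ moves vertically, and then apply Carlson's theorem, as in Selberg's
evaluation of his integral. The identities needed for this are collected in
Section \ref{sec3}. The reduction of a Hankel determinant to values of the
Christoffel--Darboux kernel is in the spirit of \cite{BOS}. Hypergeometric
kernels which continue the Jacobi kernel in the number of particles appear
in the work of Borodin and Olshanski \cite{BO}. Theorem \ref{thm3} is proved
in Section \ref{sec5}, where the freedom to choose $c$ is essential. We do
not obtain joint fractional moments at several points, or fractional moments
of the regularized determinant considered in \cite{FK1}.

\section{Hypergeometric identities}\label{sec3}

We write $\lesssim$ for an inequality up to a constant factor. All such
estimates are locally uniform in $s$.

\medskip
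\noindent{\bf The function $f$.}\hspace*{1ex} The two lines of (\ref{f}) are
Kummer solutions of the same hypergeometric equation. In the variable $u$ it
reads
\begin{equation}\label{ode}
\theta^2f+\big(c-(c+2s)u\big)\theta f+s^2uf=0 .
\end{equation}
For real $u\notin[0,1]$ both lines are given by one formula,
\begin{equation}\label{circ}
f(u)=\big\langle|1+w|^{2s}(1+w^{-1})^c\big\rangle_x .
\end{equation}
To see this, expand in powers of $w$ and $\bar w$ if $x<1$, and in their
inverse powers if $x>1$. In particular, for positive integer $s$ the two
lines are the same polynomial in $x$.

On $(0,1)$, Pfaff's transformation gives
\begin{equation}\label{pfaff}
f(v)=\binom{s+c}{c}(1-v)^{-s}F(-s,s+c+1;c+1;v).
\end{equation}
The $l$th Taylor coefficient of the last factor is $O(1/l)$. Hence
\begin{equation}\label{at1}
|f(v)|+|\theta f(v)|\lesssim(1-v)^{-\sigma}\ln\frac2{1-v},\qquad 0<v<1 .
\end{equation}
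The point $u=\infty$ corresponds to $x=1$, where the exponents of the
equation are $0$ and $2s+c+1$. Let $2\sigma+c+1>0$. By Gauss's sum and the
connection formula at $x=1$, there is $\delta>0$ such that
\begin{equation}\label{inf}
f(u)\to f_\infty:=\frac{\Gamma(2s+c+1)}{\Gamma(s+1)\Gamma(s+c+1)},
\qquad|\theta f(u)|\lesssim|u|^{1-\delta},
\end{equation}
as $u\to\infty$ in either of the two half-planes.

\medskip
\noindent{\bf Three integrals.}\hspace*{1ex} The following evaluations will
control the growth of $\det(I-K)$ in $s$.

\begin{Lemma}\label{lem4}
Let $\sigma>1$ and let $j\ge0$ be an integer. Then
\begin{align}
\int_0^1v^c(1-v)^{2s+j}f(v)\,dv&=
\frac{\Gamma(s+c+1)\Gamma(s+j+1)^2}{j!\,\Gamma(s+1)\Gamma(2s+c+j+2)},
\label{ia}\\
\int_0^1v^{c-1-j}(1-v)^{2s+j}f(v)\,dv&=
\frac{(c-1-j)!\,\Gamma(s+j+1)^2}{j!\,\Gamma(s+1)\Gamma(s+c+1)},
\qquad j<c,\label{ib}
\end{align}
and, for real $u\notin[0,1]$,
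\begin{equation}\label{ic}
\int_0^1H(u,v)\,v^c\,dv=1-f(u)/f_\infty .
\end{equation}
\end{Lemma}

\emph{Proof.} For (\ref{ia}), insert (\ref{pfaff}), integrate term by term
and use Gauss's sum. In (\ref{ib}) put $t=v/(1-v)$. By Euler's
transformation the integral becomes
\[
\binom{s+c}{c}\int_0^\infty t^{c-j-1}F(s+c+1,s+c+1;c+1;-t)\,dt .
\]
It is evaluated by the Mellin transform
\[
\int_0^\infty t^{p-1}F(q,q;c+1;-t)\,dt=
\frac{c!\,\Gamma(p)\Gamma(q-p)^2}{\Gamma(q)^2\Gamma(c+1-p)},
\qquad0<p<\re q .
\]

To prove (\ref{ic}), let $\omega(v)=v^c(1-v)^{2s}$ and
\[
\mu=\int_0^1\omega f\,dv,\qquad
X(u)=\int_0^1\frac{\omega f}{u-v}\,dv,\qquad
Y(u)=\int_0^1\frac{\omega\,\theta f}{u-v}\,dv .
\]
The integral in (\ref{ic}) is $J=fY-X\theta f$, and
$(2s+c+1)\mu=1/f_\infty$ by (\ref{ia}). We have
$\theta\omega=(c-(c+2s)v)\omega$, so (\ref{ode}) says that
$\theta(\omega\theta f)=-s^2v\omega f$. Consequently
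\[
\int_0^1\omega\,\theta f\,dv=\int_0^1(1-v)(\omega\,\theta f)'\,dv=-s^2\mu .
\]
The identity $\theta_u\frac1{u-v}+\partial_v\frac{v(1-v)}{u-v}=1$ and
integration by parts give
\[
\theta_u\int_0^1\frac{\varphi(v)}{u-v}\,dv=
\int_0^1\frac{\theta\varphi(v)}{u-v}\,dv+\int_0^1\varphi(v)\,dv,
\qquad\varphi\in C^1[0,1].
\]
Taking $\varphi=\omega f$ and $\varphi=\omega\theta f$, and writing
$v=u-(u-v)$, we find
\[
\theta X=Y+\big(c-(c+2s)u\big)X+1/f_\infty,\qquad\theta Y=-s^2uX .
\]
Together with (\ref{ode}) this yields $\theta J=-\theta f/f_\infty$. Thus
$J+f/f_\infty$ is constant on each of the half-lines $u<0$ and $u>1$. Since
$X$ and $Y$ are $O(1/|u|)$, both constants equal $1$ by (\ref{inf}).
\hfill$\Box$

\medskip
\noindent{\bf Hankel determinants.}\hspace*{1ex} Call the $x_j$
\emph{generic} if they are positive, distinct and different from $1$. Then
$\psi$ has $n$ simple zeros $u_j\notin[0,1]$. In this case we introduce the
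Lagrange polynomials $\ell_j$ and an $n\times n$ matrix $T$ by
\begin{equation}\label{T}
\ell_j(v)=\frac{\psi(v)}{\psi'(u_j)(v-u_j)},\qquad
T_{ij}=u_i^c\int_0^1H(u_i,v)\,\ell_j(v)\,dv .
\end{equation}
We also write
$D_m[\varphi]=\det\big(\int_0^1v^{i+j}\varphi(v)\,dv\big)_{i,j=0}^{m-1}$.

\begin{Lemma}\label{lem5}
Let the $x_j$ be generic, let $\psi(1)=1$, and let $s=m$ be a positive
integer. Then $D_m[\psi]=D_m[v^c]\det(I-T)$.
\end{Lemma}

\emph{Proof.} Let $\mathcal P$ be the space of polynomials of degree less
than $m$, and let $S(u,v)$ be its reproducing kernel for the weight $v^c$ on
$(0,1)$. The orthogonal polynomials are the Jacobi polynomials
$q_l(v)=P_l^{(c,0)}(1-2v)$, and $q_m=(1-v)^mf$ by (\ref{pfaff}). The
Christoffel--Darboux formula and the differentiation formula
\cite[\S4.5]{Sz} read
\begin{gather*}
S(u,v)=\frac{m(m+c)}{2m+c}\,
\frac{q_{m-1}(u)q_m(v)-q_m(u)q_{m-1}(v)}{u-v},\\
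\frac{m(m+c)}{2m+c}\,q_{m-1}=\frac{m^2}{2m+c}\,q_m-(1-v)^m\theta f .
\end{gather*}
It follows that
\begin{equation}\label{cd}
H(u,v)=\Big(\frac{1-v}{1-u}\Big)^mS(u,v).
\end{equation}
For $p\in\mathcal P$ put
\begin{gather*}
Qp(u)=\int_0^1S(u,v)\psi(v)p(v)\,dv,\\
Rp(v)=\frac1{\psi(v)}\Big[v^cp(v)-\sum_{j=1}^nu_j^c\,p(u_j)
\Big(\frac{1-v}{1-u_j}\Big)^m\ell_j(v)\Big].
\end{gather*}
The operator $Q$ acts in $\mathcal P$, and $\det Q=D_m[\psi]/D_m[v^c]$. The
polynomial in square brackets vanishes at every $u_j$. Its degree is less
than $n+m$ because $c\le n$. So $R$ also acts in $\mathcal P$. Near $v=1$ we
have $Rp=v^cp/\psi+O((1-v)^m)$. Therefore $R$ is triangular with unit
diagonal in the basis $(1-v)^i$, and $\det Q=\det QR$. By the reproducing
property,
\[
QRp(u)=p(u)-\sum_{j=1}^n\frac{u_j^c\,p(u_j)}{(1-u_j)^m}
\int_0^1S(u,v)(1-v)^m\ell_j(v)\,dv .
\]
The sum is a composition of maps $\mathcal P\to\mathbb C^n\to\mathcal P$. By
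(\ref{cd}), their composition in the opposite order is $T$. Hence
$\det QR=\det(I-T)$. \hfill$\Box$

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

By the invariance of the Haar measure we may assume that $C=I$ and
$A=\mathrm{diag}(\sqrt{x_1},\dots,\sqrt{x_n})$. Then $\psi(1)=1$.

Let $\mathcal E$ be the class of functions of $s$ which are holomorphic in
some right half-plane and are $O(|s|^pe^{p\sigma})$ there for some $p$. By
Carlson's theorem \cite[\S5.81]{Ti}, a member of $\mathcal E$ which vanishes
at all large integers is zero. The class $\mathcal E$ is an algebra. It
contains the rational functions. By Stirling's formula it also contains
$\Gamma(2s+1)/\Gamma(s+1)^2$ and its reciprocal. Hence it contains
$\gamma_{c,n}$, $1/f_\infty$ and the right-hand sides of (\ref{ia}) and
(\ref{ib}). Finally, $M\in\mathcal E$, because the determinant is bounded on
$U(n)$.

\medskip
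\emph{Proof of Theorem \ref{thm1}.} We first check that the right-hand side
of (\ref{main}) is well defined. The singularities at $u=v$ and $u=v'$ in
the first integral in (\ref{K}) are removable. Since $c\le\deg\psi$, the
ratio $u^c/\psi(u)$ is bounded on both lines. By (\ref{at1}) and (\ref{inf}),
both integrands are therefore
\begin{equation}\label{dom}
\lesssim(1+|u|)^{-1-\delta}\,(1-v')^{\sigma}\ln\frac2{1-v'} .
\end{equation}
This is integrable in $u$ and $v'$. By Hadamard's inequality the Fredholm
series converges, and its sum is holomorphic in the stated half-plane.

Let the $x_j$ be generic. Closing the first contour to the left and the
second to the right, we get
$K(v,v')=\sum_j\ell_j(v)\,u_j^c\,H(u_j,v')$. Thus $\det(I-K)=\det(I-T)$.

The substitution $v_j=1/(1+t_j)$ and Andr\'eief's identity turn (\ref{fk})
into
\begin{equation}\label{hank}
M(m)=D_m[\psi]/D_m[v^n].
\end{equation}
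The determinant $D_m[v^j]$ is of Cauchy type, and
$D_m[v^j]/D_m[v^{j+1}]=j!\,(j+2m)!/(j+m)!^2$. So
$D_m[v^c]/D_m[v^n]=\gamma_{c,n}(m)$, and Lemma \ref{lem5} proves
(\ref{main}) for all positive integers $s$.

Next we show that $T_{ij}\in\mathcal E$. Write
$u_i^c\ell_j(v)=\delta_{ij}v^c+(u_i-v)p_{ij}(v)$, where $p_{ij}$ is a
polynomial independent of $s$. By (\ref{ic}),
\[
T_{ij}=\delta_{ij}\Big(1-\frac{f(u_i)}{f_\infty}\Big)+
\int_0^1(1-v)^{2s}\big[f(u_i)\,\theta f(v)-\theta f(u_i)\,f(v)\big]
p_{ij}(v)\,dv .
\]
Formula (\ref{circ}) shows that $f(u_i)$ and $\theta f(u_i)$ belong to
$\mathcal E$. It is this step which dictates the second line of (\ref{f}).
Integration by parts removes the derivative from $f(v)$. What remains is a
combination, with coefficients in $\mathcal E$, of the integrals
$\int_0^1(1-v)^{2s}f(v)p(v)\,dv$ with fixed polynomials $p$. The polynomials
$v^c(1-v)^j$, $j\ge0$, and $v^{c-1-j}(1-v)^j$, $0\le j<c$, span all
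polynomials. Hence these integrals belong to $\mathcal E$ by (\ref{ia}) and
(\ref{ib}). Both sides of (\ref{main}) are thus in $\mathcal E$. By Carlson's
theorem and analytic continuation, they agree for $\sigma>0$.

Now approximate arbitrary $x_j$ by generic ones, keeping $a,b,c$ fixed. On
the two lines every factor $|u+(1-u)x_j|$ stays bounded away from zero, and
at least $c$ of these factors stay above a fixed multiple of $|u|$. So
(\ref{dom}) is uniform and $\det(I-K)$ converges. For $\sigma>0$ the integral
$M(s)$ converges too. This proves (\ref{main}) for all $A$ and $\sigma>0$.

Finally, $\det(I+AU)$ is real analytic on $U(n)$ and has mean $1$, so it is
non-zero almost everywhere. Thus $M(s)$ is the Laplace transform of a
positive measure on a half-line. By Landau's theorem
\cite[Ch.~II, \S5]{Wi}, such a transform is singular at the real point of its
line of convergence. The integral therefore converges in the whole half-plane
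where the right-hand side of (\ref{main}) was shown to be holomorphic, and
the identity holds there. \hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{thm2}.} Both sides of (\ref{torus}) belong to
$\mathcal E$, and the right-hand side is meromorphic in the plane. The
left-hand side is holomorphic for $\sigma>-1$ by Theorem \ref{thm1}. It is
entire if all $x_j$ lie on one side of $1$, since then $I+AU$ is always
invertible. So it suffices to treat positive integers $s=m$.

Here we follow the usual character expansion \cite{FK1,AAW}. By the dual
Cauchy identity and the orthogonality of Schur functions, the integral equals
\begin{equation}\label{schur}
\sum_{\lambda}\frac{s_{\lambda'}(1_{m+k})}{s_\lambda(1_n)}\,
s_{\lambda'}(1_m)\,s_\lambda(x_1,\dots,x_n),
\end{equation}
the sum being over partitions with at most $n$ parts. Put
$r_i=\lambda_i+n-i$ and $p=m+k+n-1$. The hook-content and Jacobi--Trudi
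formulas give
\[
\frac{s_{\lambda'}(1_{m+k})}{s_\lambda(1_n)}
=\prod_{(i,j)\in\lambda}\frac{m+k+i-j}{n-i+j}
=\prod_{i=1}^n\frac{\binom p{r_i}}{\binom p{n-i}},\qquad
s_{\lambda'}(1_m)=\det\left(\binom m{r_i-n+j}\right)_{i,j=1}^n .
\]
On the other hand,
$G_l(x)=\binom pl^{-1}\sum_r\binom pr\binom m{r-l}x^r$. The Cauchy--Binet
formula now identifies the right-hand side of (\ref{torus}) with
(\ref{schur}). \hfill$\Box$

\section{The edge of the spectrum}\label{sec5}

We keep $C=I$ and assume the hypotheses of Theorem \ref{thm3}(i). Put
$d_j=x_j-1$, and let $L\ge1$ be a bound for the $|d_j|$. Fix $\kappa>0$ and
choose
\[
c=\lfloor\kappa N\rfloor,\qquad a=1-1/c,\qquad b=1+1/c .
\]
This choice is admissible for large $n$, because $\deg\psi\ge N^2/L^2$ and
the positive zeros of $\psi$ are at least $1+1/L$. Substitute $u=1-\zeta/c$,
where $\zeta=\xi+i\eta$, and set
\[
g_n(\zeta)=c^{-s}f(u),\qquad\theta g_n(\zeta)=c^{-s}\theta f(u),\qquad
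\Psi_n(\zeta)=\psi(u)=\prod_j(1+d_j\zeta/c).
\]
Let $\rho(\zeta)=\frac14\min(1,|\zeta|)$. The next lemma is proved in the
Appendix.

\begin{Lemma}\label{lem6}
Let $\sigma>-1$. For $\xi>0$ and for $\xi=-1$ we have $g_n\to g$ and
$\theta g_n\to-\zeta g'$. Also $\Psi_n\to\Psi$ locally uniformly, with
$\alpha=y/\kappa$ and $\beta=\kappa^{-2}$. For every fixed $p>0$, uniformly
in large $n$,
\begin{align}
|g_n|+|\theta g_n|&\lesssim\rho^{-\sigma}\ln(1/\rho),&&\xi>0,\label{e1}\\
|g_n|+|\theta g_n|&\lesssim|\zeta|^2(1+|\zeta|/c)^{2c},&&\xi=-1,\label{e2}\\
\Psi_n(\tau)&\lesssim e^{-p\tau},&&0<\tau<c,\label{e3}\\
(1+|\zeta|/c)^{pc}/|\Psi_n(\zeta)|&\lesssim(1+|\eta|)^{-4},&&|\xi|\le2.
\label{e4}
\end{align}
\end{Lemma}

\emph{Proof of Theorem \ref{thm3}(i).} After the substitution $v=1-\tau/c$,
$\det(I-K)$ becomes the determinant of a kernel $k_n$ on $(0,c)$. This kernel
is given by (\ref{k}), with $\Psi$ replaced by $\Psi_n$, the exponentials
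$e^{-\zeta}$ and $e^{-\tau}$ by $(1-\zeta/c)^c$ and $(1-\tau/c)^c$, and $h$
by
\[
h_n(\zeta,\tau)=\tau^{2s}\,
\frac{\theta g_n(\zeta)\,g_n(\tau)-g_n(\zeta)\,\theta g_n(\tau)}{\zeta-\tau}.
\]
By Lemma \ref{lem6} the integrands converge pointwise. To dominate them, put
$V(\tau)=\tau^{2\sigma}\rho(\tau)^{-\sigma}\ln(1/\rho(\tau))$.

In the strip $\frac12\le\xi\le\frac32$, the square bracket in the first
integral is $\lesssim e^{-\tau}$ by (\ref{e3}) and (\ref{e4}), and
$|(\zeta-\tau')h_n(\zeta,\tau')|\lesssim V(\tau')$ by (\ref{e1}). These two
functions are holomorphic in the strip. They vanish at $\zeta=\tau$ and
$\zeta=\tau'$ respectively, whenever these points lie in the strip. Applying
the maximum principle on discs of radius $\frac14$ about these points, we see
that on the line $\xi=1$ the first integrand is
\[
\lesssim e^{-\tau}\,V(\tau')\,(1+|\eta|)^{-2}.
\]
The second integrand obeys the same bound by (\ref{e1})--(\ref{e4}). Hence
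$k_n\to k_{y/\kappa,1/\kappa^2}$ pointwise and
$|k_n(\tau,\tau')|\lesssim e^{-\tau}V(\tau')$. Since $\sigma>-1$, the
function $e^{-\tau}V(\tau)$ is integrable on $(0,\infty)$. Hadamard's
inequality and dominated convergence give the convergence of the Fredholm
series, which is locally uniform in $s$ by Vitali's theorem.

The logarithm of the $j$th factor of $\gamma_{c,n}$ is $s^2/j+O(j^{-2})$, so
$\gamma_{c,n}=(n/c)^{s^2}(1+o(1))$. Theorem \ref{thm1} now gives
\begin{equation}\label{kappa}
\lim_{n\to\infty}(N/n)^{s^2}M(s)=
\kappa^{-s^2}\det(I-k_{y/\kappa,1/\kappa^2}),
\end{equation}
and $\kappa=1$ yields (\ref{edge}). \hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{thm3}(ii).} Since the limit is universal, we may
study it on one example. Let $n=2q$, and let the $x_j$ take each of the
values $0$ and $1/(1-t)$ exactly $q$ times, where $t=\frac12+y/\sqrt{8q}$.
For real $y$ the hypotheses of part (i) hold with this $y$.

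Take $c=\lfloor\sqrt{2q}\rfloor$ and let $y$ range over a compact subset of
$\mathbb C$. Then $\Psi_n$ differs from its value at $y=0$ by the factor
\[
\Big(1+\frac{2t-1}{1-t}\,\frac{\zeta}{c+\zeta}\Big)^q .
\]
This factor tends to $e^{y\zeta}$. Since $q(2t-1)=O(c)$, the factor and its
reciprocal are bounded by $(1+|\zeta|/c)^{pc}$ for some fixed $p$, both for
$|\xi|\le2$ and for $\zeta>0$. So (\ref{e3}) and (\ref{e4}) remain valid.
The proof of part (i) then shows that $\det(I-K)$ is holomorphic in $(s,y)$
and converges to $E_s(y)$ locally uniformly. In particular, $E_s$ is entire.

For $y<0$, formula (\ref{kappa}) with $\kappa=|y|$ gives
$E_s(y)=|y|^{-s^2}\det(I-k_{-1,\beta})$, where $\beta=y^{-2}$. Let
$\beta\to0$. The square bracket in (\ref{k}) is now
$e^{-\tau}(e^{\beta(\zeta^2-\tau^2)/2}-1)$. Hence the first integral tends to
zero, with the same domination as before. The second integral is
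\[
e^{-\tau-\beta\tau^2/2}\int e^{\beta\zeta^2/2}\,
\frac{h(\zeta,\tau')}{\zeta-\tau}\,d\zeta .
\]
By the asymptotics of Kummer's function, $g$ and $\zeta g'$ grow at most
polynomially in $\xi\le-1$, and they are bounded in the sector to the left of
the rays $-1+e^{\pm2\pi i/3}[0,\infty)$. Move the contour to these rays.
There $e^{\beta\zeta^2/2}$ is bounded uniformly in $\beta\le1$, and the rest
of the integrand is $\lesssim V(\tau')|\zeta|^{-2}$. At $\beta=0$ the
integral vanishes, as one sees by closing the contour in the sector. Thus
$k_{-1,\beta}\to0$ with domination, and $E_s(y)\sim|y|^{-s^2}$. In
particular, $E_s$ is not identically zero.

In our example put $P(t)=(4t(1-t))^{qs}(2t)^{s^2}M(s)$ and
$S=t(1-t)P'/P$. For $s=m$, rescaling the variable in (\ref{hank}) shows that
$P(t)$ is proportional to
\[
\int_{(0,t)^m}\prod_{i<j}(w_i-w_j)^2\prod_jw_j^q(1-w_j)^q\,dw_j .
\]
Up to normalization, this is the distribution function of the largest
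eigenvalue in the Jacobi unitary ensemble. It is known to satisfy the sigma
form of the sixth Painlev\'e equation \cite{HS,FW}, see also \cite[\S1.3]{DS}.
For equal exponents $q$ the equation reads
\begin{equation}\label{p6}
\big(t(1-t)S''\big)^2-\big(S'+(s+q)^2\big)\big(2S+(1-2t)S'\big)^2
+(S')^2\big(S'+s(s+2q)\big)=0 .
\end{equation}
Multiplied by $M^6$, the left-hand side is a polynomial in $s$, $M$ and the
first three derivatives of $M$ in $t$. For fixed $t\in(0,1)$, these
derivatives belong to $\mathcal E$, as differentiation under the integral
sign shows. So (\ref{p6}) holds for complex $s$ (cf.\ \cite{DS}), and by
analytic continuation for $\sigma>-1$ and complex $y$.

As $q\to\infty$, we have $P/\gamma_{c,n}\to e^{-sy^2/2}E_s(y)$ together with
all derivatives in $y$. Away from the zeros of $E_s$ it follows that
\[
\frac{S}{\sqrt{q/2}}\to r,\qquad\frac{S'}{2q}\to r',\qquad
\frac{S''}{2q\sqrt{8q}}\to r''.
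\]
Dividing (\ref{p6}) by $2q^3$ and passing to the limit gives (\ref{p4}).

At a zero of $E_s$ of order $l$, the most singular terms of (\ref{p4}) give
$4l^2-4l^3=0$. So every zero is simple. For real $s$, part (i) shows that
$E_s\ge0$ on the real line. It therefore has no real zeros. \hfill$\Box$

\appendix
\section{Appendix}

Here we prove Lemma \ref{lem6}. Note that $x=u/(u-1)=1-c/\zeta$.

Let $\xi>0$. For large $c$ the first line of (\ref{f}) has the representation
\[
f=\frac1{2\pi i}\int_{-1}^{(0+)}(1+w)^{s+c}(1+xw)^sw^{-s-1}dw .
\]
For small $x$ this follows by expanding in $x$ with the unit circle as the
contour, and it extends to $\re x<1$ by analytic continuation. Putting
$w=\lambda/c$, we get
\[
g_n(\zeta)=\frac1{2\pi i}\int_{-c}^{(0+)}(1+\lambda/c)^{s+c}\,
\Lambda^s\,\lambda^{-s-1}d\lambda,\qquad
\Lambda=1+\lambda/c-\lambda/\zeta .
\]
The operator $\theta$ inserts the factor $s(1-1/\Lambda)$. Let the contour
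consist of the circle $|\lambda|=\rho$ and the two sides of $(-c,-\rho)$. On
the circle $|\Lambda-1|\le\frac12$. At $\lambda=-t$ we have $\re\Lambda>0$
and
\[
2^{-1/2}(1-t/c)(1+t/|\zeta|)\le|\Lambda|\le1+t/|\zeta| .
\]
Hence, for large $c$,
\[
|g_n|+|\theta g_n|\lesssim\rho^{-\sigma}+
\int_\rho^\infty e^{-t/2}\,t^{-\sigma-1}(1+t/|\zeta|)^\sigma dt .
\]
If $|\zeta|\ge1$ this is bounded. If $|\zeta|<1$, then $1+t/|\zeta|$ is
comparable to $t/\rho$ on the range of integration. In both cases (\ref{e1})
follows. The limits of $g_n$ and $\theta g_n$ follow by dominated
convergence.

Let $\xi=-1$. Then $|1/x|\le\min(1,|\zeta|/c)$ and
$|\zeta|^{-1}\le|x/c|\le2$. The second line of (\ref{f}) gives
\[
g_n(\zeta)=(x/c)^s\,\big\langle(1+w)^s(1+\bar w/x)^{s+c}\big\rangle_1 .
\]
Since $\sigma>-1$, the function $(1+w)^s$ is integrable on the unit circle
and $|(x/c)^s|\lesssim|\zeta|$. Applying $\theta=x\,d/dx$ costs at most a
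factor $O(1+c/|x|)=O(|\zeta|)$. This proves (\ref{e2}). As $n\to\infty$ we
have $c/x\to-\zeta$. So the average tends to
$\langle(1+w)^se^{-\zeta\bar w}\rangle_1={}_1F_1(-s;1;\zeta)$, and the same
argument applies to $\theta g_n$.

The convergence of $\Psi_n$ follows by expanding the logarithms, because
$\sum_j|d_j|^3/c^3\le LN^2/c^3\to0$. For $-1<t\le L$ we have
$\ln(1+t)\le t-t^2/(2+2L)$. Therefore
\[
\Psi_n(\tau)\le\exp\Big(\frac\tau c\sum_jd_j-
\frac{\tau^2}{(2+2L)\kappa^2}\Big),\qquad0<\tau<c,
\]
which implies (\ref{e3}).

Finally, let $|\xi|\le2$ and put $Q=c^2\ln(1+\eta^2/c^2)$. The inequality
$1+\epsilon t\ge(1+t)^\epsilon$, valid for $0\le\epsilon\le1$ and $t\ge0$,
gives
\[
|\Psi_n(\zeta)|\ge\Psi_n(\xi)\prod_j
\Big(1+\frac{d_j^2\eta^2}{4c^2}\Big)^{1/2}\gtrsim e^{2\delta Q},
\qquad\delta=\frac1{16L^2\kappa^2}.
\]
Considering $|\eta|\le c$ and $|\eta|>c$ separately, we find that
$c\ln(1+|\eta|/c)\le\sqrt{2Q}+Q/c$. Hence
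$(1+|\zeta|/c)^{pc}\lesssim e^{\delta Q}$ for large $c$. Since $Q$ increases
with $c$, we have $e^{-\delta Q}\lesssim(1+|\eta|)^{-4}$ as soon as
$\delta c^2\ge2$. This proves (\ref{e4}). \hfill$\Box$

\end{document}
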